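\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\Z{\mathbb{Z}}
\def\k{\kappa}
\def\s{\sigma}
\def\e{\varepsilon}
\def\l{\lambda}
\def\d{\delta}
\def\g{\gamma}
\def\w{\omega}
\def\La{\Lambda}

\begin{document}

\begin{center}
{\LARGE The Wright--Fisher model\\[3pt] for arbitrary fitness landscapes}

\medskip
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
A population of $m$ words of length $\ell$ evolves according to the Wright--Fisher process, with a mutation probability $q\sim a/\ell$ per locus. The fitness landscape may be any function with values in $[1,\s]$. We determine the largest amount of information that selection can maintain at equilibrium, over all such landscapes. It is asymptotic to an explicit multiple of $\ell$, and this holds as soon as $m$ tends to infinity, however slowly. We also show that the smallest population able to maintain a master sequence has size of order $\ln\ell$, whereas the sharp--peak landscape requires a size of order $\ell$. Thus the error threshold is a general law of the model, and the linear population threshold is not.
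\end{abstract}

\section{Introduction}
Selection stores information in a genome, while mutation and genetic drift erase it. The theory of quasispecies describes two limits on what can be stored. Both were found on the sharp--peak landscape, where one master sequence has fitness $\s$ and every other genotype has fitness $1$.

\textbf{Error threshold.}
Eigen~\cite{Eigen} showed that an infinite population keeps a master sequence of length $\ell$ only if $\ell q<\ln\s$, where $q$ is the mutation probability per locus. With $\k$ letters, this allows at most $\ln\k\,\ln\s/q$ nats of information.

\textbf{Population threshold.}
Cerf~\cite{CerfM,CerfWF} showed that a finite population must also be large. If $\ell q\to a$ and the size $m$ satisfies $m/\ell\to\alpha$, the quasispecies appears above a critical curve $\alpha\psi(a)=\ln\k$ and is absent below it. Dalmau~\cite{Dalmau} extended this to landscapes which depend only on the Hamming class and are constant beyond a fixed class.

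Real landscapes have neither symmetry nor a flat background, so one would like to know which of these limits belong to the evolutionary process and which belong to the chosen landscape. There is a good reason to expect both to be general. When mutations are so rare that they fix one at a time, the Moran model has an equilibrium proportional to the $(m-1)$--th power of the fitness; this is the free fitness principle of Iwasa~\cite{Iwasa} and of Sella and Hirsh~\cite{SH}. It bounds the information by $(m-1)\ln\s$ on every landscape, so specifying a whole genome requires $m$ of order $\ell$.

We answer the question for the Wright--Fisher model, by optimizing over all landscapes with values in $[1,\s]$. The error threshold survives, with an exact constant. For four letters, no landscape improves on Eigen's bound by more than about $19\%$. The population threshold does not survive. The optimal information is approached by populations whose size does not depend on $\ell$, and a master sequence can be maintained by a population of size of order $\ln\ell$, but not by a smaller one.

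We measure information by the relative entropy with respect to the neutral equilibrium, as Hled\'ik, Barton and Tka\v{c}ik~\cite{HBT} do; they bound the rate at which it accumulates. Its maximal value was studied for particular selection schemes by Watkins~\cite{Watkins} and by Peck and Waxman~\cite{PW}. For a fixed landscape and $m\to\infty$, the model converges to Eigen's~\cite{DSV}. Our upper bound rests on the non--linear logarithmic Sobolev inequalities of~\cite{PS,GP}. The main contribution is the matching lower bound. The landscapes which achieve it are built for the purpose and depend on $\ell$ and $m$; we do not claim that typical landscapes behave in this way.

Section~\ref{model} defines the model. Section~\ref{results} states the results and outlines the proofs, which occupy the rest of the paper.

\section{The model}\label{model}
The alphabet is $\cA=\Z/\k\Z$, with $\k\geq2$. Fix $\s>1$. A \emph{landscape} is any function $A:\cA^\ell\to[1,\s]$. During reproduction, each letter is independently replaced, with probability $q\in\,]0,1-1/\k[$, by a uniformly chosen different letter. We write $M$ for the resulting transition matrix on $\cA^\ell$.

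Each of the $m$ individuals of generation $n+1$ independently chooses a parent in generation $n$, with probability proportional to fitness, and receives a mutated copy of its genotype. Let $\eta_n$ be the empirical measure of generation $n$, and set
$$W(u,v)\,=\,A(u)M(u,v)\,,\qquad F(\eta)\,=\,\frac{\eta W}{\eta(A)}\,.$$
Given the past, generation $n+1$ is a sample of size $m$ from $F(\eta_n)$. The iterates of $F$ are $F^n(\eta)=\eta W^n/\eta W^n1$.

The process has a unique invariant probability measure $\mu_A$. Let $\nu_A$ be the law of one individual under $\mu_A$. It is uniform when $A$ is constant. The \emph{information} maintained by $A$ is
$$\cI(A)\,=\,\sum_{u\in\cA^\ell}\nu_A(u)\ln\big(\k^\ell\nu_A(u)\big)\,\in\,[0,\ell\ln\k]\,.$$
We work in the regime
\begin{equation}\label{regime}
\ell\to\infty\,,\qquad m\to\infty\,,\qquad \ell q\to a\in\,]0,+\infty[\,,
\end{equation}
with no relation between $m$ and $\ell$ unless one is stated.

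\section{Main results}\label{results}
For $x\in[0,1]$, define
$$H(x)=\ln\k+x\ln\frac{x}{\k-1}+(1-x)\ln(1-x)\,,\quad
J(x)=\Big(\sqrt{1-x}-\sqrt{\frac{x}{\k-1}}\Big)^2.$$
Here $H(x)$ is the information in a site which is wrong with probability $x$, and $J$ is the mutational loss function of deterministic quasispecies theory~\cite{HRWB,Peliti}. Put $c_\k=(\k-1)\ln(\k-1)/(\k-2)$, with $c_2=1$. Define $\cC:[0,+\infty[\,\to[0,\ln\k]$ by
$$\cC(t)\,=\,\begin{cases}
c_\k t&\text{if }t\leq J(1/\k)\,,\\
H(x)&\text{if }t=J(x)\text{ with }0\leq x\leq1/\k\,,\\
\ln\k&\text{if }t\geq1\,.
\end{cases}$$

\begin{theorem}\label{info}
For all $\ell,m,q$ and every landscape $A$,
$$\cI(A)\,\leq\,\ell\,\cC\Big(\frac{\ln\s}{\ell q}\Big)+2\ln\s\,.$$
In the regime~\eqref{regime}, this bound is asymptotically attained:
$$\lim\,\frac1\ell\,\sup_A\,\cI(A)\,=\,\cC\Big(\frac{\ln\s}{a}\Big)\,.$$
\end{theorem}
In particular $\cI(A)\leq c_\k\ln\s/q+2\ln\s$, whatever the length of the genome. The ratio $c_\k/\ln\k$ to Eigen's bound is $1.44\ldots$ for $\k=2$ and $1.18\ldots$ for $\k=4$.

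Next, fix a genotype $w^*$ and set $\rho^*=(\s e^{-a}-1)^+/(\s-1)$. This is the frequency of the master sequence in Eigen's infinite population.

\begin{theorem}\label{master}
In the regime~\eqref{regime}, $\limsup\,\sup_A\nu_A(w^*)\leq\rho^*$. Moreover:

$\bullet$ If $\limsup m/\ln\ell<1/|\ln(1-e^{-a})|$, then
$$\lim\,\sup_A\,\mu_A\big(w^*\text{ is present in the population}\big)\,=\,0\,.$$

$\bullet$ If $m/\ln\ell\to\infty$ and $\s e^{-a}>1$, there exist landscapes having $w^*$ as their unique fittest genotype, for which the equilibrium frequency of $w^*$ converges in probability to $\rho^*$.
\end{theorem}
The last statement covers $m/\ell\to\alpha$ for every $\alpha>0$, including the whole region below the critical curve of~\cite{CerfWF} in which $\s e^{-a}>1$. Since both theorems hold along arbitrary sequences, an argument by contradiction gives the following.

\begin{corollary}
Let $a,\e>0$ and $q=a/\ell$. There exists $C$ such that, for all $\ell\geq C$:

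$\bullet$ If $m\geq C$, some landscape satisfies $\cI(A)\geq(\cC(\ln\s/a)-\e)\,\ell$.

$\bullet$ If $m\geq C\ln\ell$, some landscape satisfies $\nu_A(w^*)\geq\rho^*-\e$.
\end{corollary}
We do not determine the best constant in front of $\ln\ell$.

The upper bounds are proved in section~\ref{upper}. For the lower bounds, we build a bounded landscape on which a finite population can climb for ever. A small part of the genome serves as a counter. As the counter advances, fitness increases during 29 steps and falls back at the 30th. At this last step the set of viable genotypes is widened, so that a newcomer suffers no mutational load for a while. Its long--term growth rate is the lowest of all, but its short--term growth rate is the highest. In a finite population it can eliminate its competitors before its advantage runs out. Each turn of this cycle moves the rest of the genome one step towards a target. The proof goes as follows.

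$\bullet$ We collect estimates valid on every landscape (section~\ref{general}), then define our landscapes and compute their growth rates (section~\ref{constr}).

$\bullet$ Viable individuals are present except with probability $e^{-cm}$ (section~\ref{viable}).

$\bullet$ On an intermediate scale $\La=o(m)$, the counter moves by $h\leq10$ steps with probability at most about $e^{-h\La}$, and one step forward with probability about $e^{-\La}$ (section~\ref{jumps}).

$\bullet$ In the middle of a cycle it almost never moves backward, so it advances steadily (section~\ref{ratchet}). As in~\cite{CerfWF,Dalmau}, we follow an embedded chain in the spirit of Freidlin and Wentzell~\cite{FW}.

Sections~\ref{long} and~\ref{short} conclude.

\section{The upper bounds}\label{upper}
Write $\langle\cdot\rangle$ for the uniform average on $\cA^\ell$, and use the associated norms and entropy. Let $\mathcal L$ be the generator under which each letter jumps at rate $1$ to a uniformly chosen different letter, and let $\cE(g)=-\langle g\mathcal Lg\rangle$. Then $M=e^{q'\mathcal L}$ for some $q'\geq q$.

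For $\ell=1$, Gu and Polyanskiy~\cite[Theorem 1, $p=2$]{GP} proved that if $g\geq0$, $\langle g^2\rangle=1$ and $\mathrm{Ent}(g^2)=H(x)$ with $x\leq1-1/\k$, then $\cE(g)\geq J(x)$. The function $\cC$ is concave and non--decreasing, and $H(x)\leq\cC(J(x))$ for such $x$ (appendix~\ref{appC}). Subadditivity of entropy and Jensen's inequality therefore give, for every $\ell$,
\begin{equation}\label{lsi}
\mathrm{Ent}(g^2)\,\leq\,\ell\,\cC\big(\cE(g)/\ell\big)\qquad\text{if }g\geq0,\ \langle g^2\rangle=1\,.
\end{equation}

Let $f=\k^\ell\nu_A$ and $g=Mf$. Since $F(\eta)\leq\s\eta M$, stationarity gives $f\leq\s g$. The function $t\mapsto\ln\|e^{t\mathcal L}f\|_2$ is convex and decreases by at most $\ln\s$ on $[0,q']$. Its derivative at $q'$ is $-\cE(g)/\|g\|_2^2$, so $\cE(g)/\|g\|_2^2\leq\ln\s/q$. As $\langle g\rangle=1$, two applications of Jensen's inequality yield
$$\cI(A)\,\leq\,\ln\|f\|_2^2\,\leq\,2\ln\s+\ln\|g\|_2^2\,\leq\,2\ln\s+\mathrm{Ent}\big(g^2/\|g\|_2^2\big)\,.$$
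With~\eqref{lsi}, this proves the first part of theorem~\ref{info}.

Now let $G(x)=\s e^{-a}x/(1+(\s-1)x)$. We have $M(u,w^*)\leq q$ for $u\neq w^*$, so $F(\eta)(w^*)\leq G(\eta(w^*))+o(1)$, uniformly in $A$ and $\eta$. By concavity, $\nu_A(w^*)\leq G(\nu_A(w^*))+o(1)$, and hence $\nu_A(w^*)\leq\rho^*+o(1)$.

Finally, if $w^*$ is absent, it appears in the next generation with probability at most $mq$. If it is present, it disappears with probability at least $(1-(1-q)^\ell)^m$. Balancing the two fluxes,
$$\mu_A(w^*\text{ is present})\,\leq\,mq\,\big(1-(1-q)^\ell\big)^{-m}\,.$$
This tends to $0$ under the first condition of theorem~\ref{master}.

\section{Three general estimates}\label{general}
In this section the set of genotypes is any finite set, $M$ is any stochastic matrix, and $1\leq A\leq\s$. Put $Z_n=\prod_{t<n}\eta_t(A)\in[1,\s^n]$. For a function $g$ of $n+1$ genotypes, let $\eta_{[0,n]}(g)$ be its average over the lineages of the individuals of generation $n$. Induction on $n$ gives the Feynman--Kac formula~\cite{DM}
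\begin{equation}\label{fk}
E\big(Z_n\,\eta_{[0,n]}(g)\big)=\sum_{u_0,\dots,u_n}\eta_0(u_0)W(u_0,u_1)\cdots W(u_{n-1},u_n)\,g(u_0,\dots,u_n)\,.
\end{equation}

\begin{lemma}\label{follow}
Let $n\geq1$, let $U$ be a set of genotypes and let $y=F^n(\eta_0)(U)$. Then $y\geq\s^{-n}\eta_0M^n(U)$, and
$$P\big(\eta_n(U)\geq y/2\big)\geq\s^{-n}y/2\,,\qquad P\big(\eta_n(U)=1\big)\geq\s^{-n}y^m\,.$$
\end{lemma}
\begin{proof}
The first bound follows from $1\leq A\leq\s$. Let $\widehat P$ have density $Z_n/E(Z_n)$ with respect to $P$, so that $P\geq\s^{-n}\widehat P$. By~\eqref{fk}, $\eta_n(U)$ has mean $y$ under $\widehat P$, which gives the second bound. As $Z_n$ depends only on the generations before $n$, we have
$\widehat P(\eta_n(U)=1)=\widehat E\big(F(\eta_{n-1})(U)^m\big)\geq y^m$.
\end{proof}

\begin{lemma}\label{coal}
Let $m\geq2$. The expected time until all individuals descend from a single individual of generation $0$ is at most $\exp(C\sqrt m\ln m)$, where $C$ depends only on $\s$.
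\end{lemma}
\begin{proof}
Let $\xi=m^{-1/2}$ and $n=\lceil\sqrt m\ln m\rceil$. Split the surviving families into two non--empty groups, red and blue. Choose the names so that the red group contributes at least half of $\eta_0W^n1$. Let $\widetilde P$ be the law of the process in which red fitnesses are multiplied by $e^\xi$. For the corresponding deterministic dynamics, the blue fraction at time $n$ is at most $e^{-\xi n}\leq1/m$. By lemma~\ref{follow}, all individuals are red at time $n$ with $\widetilde P$--probability at least $(e\s)^{-n}/4$.

The likelihood ratio of each birth lies in $[e^{-\xi},e^\xi]$ and has conditional mean $1$, so its conditional second moment is at most $1+3/m$. Hence $E((d\widetilde P/dP)^2)\leq e^{3n}$. By the Cauchy--Schwarz inequality, the blue group dies out with $P$--probability at least $e^{-3n}(e\s)^{-2n}/16$. Each period of $n$ generations thus removes a family with at least this probability, and there are at most $m$ families.
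\end{proof}

\begin{lemma}\label{persist}
Suppose that $M(u,u)\geq p>0$ for all $u$. Let $U$ be a set of genotypes, and let $W'$ be the matrix $W$ for the landscape equal to $1$ on $U$ and to $A$ elsewhere. Assume that, for some $n\geq1$ and $\Gamma\geq1$,
$$W^n1_U\geq4\Gamma\ \text{ on }U\,,\qquad (W')^n1\leq\Gamma\,.$$
The following hold for large $m$, with constants depending only on $n,\s,p$ and, in the first case, on $y$.

\emph{(i)} If $\eta_0(U)\geq y>0$, then $P(\eta_t(U)<c\text{ for some }t\leq T)\leq Te^{-cm}$ for all $T\geq1$, with $c>0$.

\emph{(ii)} If $\eta_0(U)>0$, then $P(\eta_t(U)\geq y_0)\geq m^{-C}$ for some $t\leq C\ln m$, with $y_0>0$.
\end{lemma}
\begin{proof}
Let $g=\sum_{t<n}W^t1_U$. Then $1_U\leq g\leq n\s^n$ and $W^ng\geq4\Gamma g$. Separating the paths which visit $U$ from the others gives $W^n1\leq\Gamma+\s^ng$. Therefore
$$F^n(\eta)(g)\,\geq\,\frac{4\eta(g)}{1+\s^n\eta(g)}\,\geq\,2\min\big(\eta(g),\s^{-n}\big)\,.$$
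Since $W1_U\geq p1_U$, we also have $F^t(\eta)(U)\geq(p/\s)^n\eta(U)$ for $t<n$, and $F^t(\eta)(U)\geq n^{-1}(p/\s)^{2n}\eta(g)$ for $n\leq t<2n$. Starting from $\eta_0(g)\geq1/m$, the iterates of $F$ thus give $U$ a mass bounded below after $O(\ln m)$ steps. Now (ii) follows from lemma~\ref{follow}.

For $t\leq2n$ and $0\leq f\leq1$, write $\eta_t(f)-F^t(\eta_0)(f)$ as the sum over $1\leq i\leq t$ of $F^{t-i}(\eta_i)(f)-F^{t-i}(F(\eta_{i-1}))(f)$. Each term compares two ratios of averages of functions bounded by $\s^{2n}$, with denominators at least $1$. By Hoeffding's inequality, any fixed deviation has probability at most $e^{-cm}$. So, outside an event of this probability, $\eta_0(g)\geq\min(y,\s^{-n})$ implies the same inequality at time $n$, together with $\eta_t(U)\geq c$ for $n\leq t<2n$. We iterate at the multiples of $n$, and use $\eta_0(U)\geq y$ for the times $t<n$.
\end{proof}

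\section{Construction of the landscapes}\label{constr}
By passing to subsequences, we may assume that the population is
\begin{itemize}
\item \emph{small}: $m=O(\ln\ell)$; or
\item \emph{intermediate}: $m/\ln\ell\to\infty$ and $m=O(\ell)$; or
\item \emph{large}: $m/\ell\to\infty$.
\end{itemize}
We build a landscape (M) for theorem~\ref{master} and a landscape (I) for theorem~\ref{info}. They are analyzed together.

\textbf{Notation.} From now on, statements are meant to hold far enough along the sequence~\eqref{regime}. Constants, including those in $O(\cdot)$, may depend on this sequence and on the parameters fixed in the next paragraph. They do not depend on the initial population or on the position of the counter.

\textbf{Parameters.}
For (M), we assume that $\s e^{-a}>1$ and that the population is not small. We set $a_1=a$, $b=0$ and $\l=\s e^{-a}$. For (I), we fix $\theta\in\,]0,1[$ and $x_-\in\,]0,1-1/\k[$ with $a\theta J(x_-)<\ln\s$. We then choose $x_+\in\,]1-1/\k,1[$ with $J(x_+)\leq J(x_-)$, and $\theta_1\in\,]0,1-\theta[$ so small that
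$$\l=\s e^{-a_1-bJ(x_-)}>1\,,\qquad\text{where }a_1=a\theta_1,\ b=a\theta\,.$$
In both cases, let $s=\min(a_1,\ln\l)/100$, and fix an integer $d\geq1$ with $1-b/d\geq e^{-s/2}$.

\textbf{The cargo.}
In (I), a set of $\ell_2=\lfloor\theta\ell\rfloor$ sites is called the cargo, and $k$ denotes its number of non--zero letters. Put $k_-=\lceil x_-\ell_2\rceil$, $k_+=\lfloor x_+\ell_2\rfloor-d$, and
$$\chi(k)\,=\,\exp\big(a_1+b\min(J(k/\ell_2),J(x_-))\big)\,.$$
In (M) there is no cargo, conditions on $k$ are void, and $\chi=e^a$. Our goal for (I) is to show that
\begin{equation}\label{goal}
\forall\,\e>0\qquad\nu_A\big(k\leq(x_-+\e)\ell_2\big)\longrightarrow1\,.
\end{equation}
This will prove theorem~\ref{info}. Indeed, for small $\e$, the event in~\eqref{goal} has uniform measure at most $e^{-\ell_2H(x_-+\e)}$, so $\liminf\cI(A)/\ell\geq\theta H(x_-)$. The supremum of $\theta H(x_-)$ over the allowed parameters is $\cC(\ln\s/a)$ (appendix~\ref{appC}).

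For a large population, we simply take $A=\s$ on a set $V$ and $A=1$ elsewhere, with $V=\{w^*\}$ in (M) and $V=\{k_-\leq k<k_-+d\}$ in (I). The rest of the construction concerns the other two cases.

\textbf{Scales.}
Let $L=m$ for a small population and $L=\ell$ for an intermediate one. Then $m=O(L)$, and $Q=m/\ln L$ tends to infinity. Let $D$ be the power of $2$ in $[Q^{2/3},2Q^{2/3}[$, and set
$$\La=D\ln\frac LD\,,\qquad\w=\frac{\La}{\ln D}\,,\qquad n_*=\Big\lceil\frac{\ln Q}{s}\Big\rceil\,,\qquad R=\lceil3an_*\rceil\,.$$
Since $D=O(L^{2/3})$, the scale $\La$ is of order $Q^{2/3}\ln L$. It follows that
\begin{equation}\label{scales}
R=o(D)\,,\quad\w=o(\La)\,,\quad\La=o(m)\,,\quad D+R\ln L+\sqrt m\ln m=O(\w)\,.
\end{equation}

\textbf{The counter.}
We use a circuit code (see~\cite{Klee} for such codes). The Hadamard code consists of $2D$ binary words of length $2D$ at mutual distance $D$; regard them as digits. Let $N=(2D)^p$ be the smallest power of $2D$ with $N\geq L^3$. A cyclic Gray code with $p$ digits gives binary words $(z_i)_{i\in\Z/N\Z}$ at mutual distance at least $D$, consecutive words being at distance exactly $D$. For $j=30i+h$ with $1\leq h\leq30$, let
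$$\g_j\,=\,(\underbrace{z_{i+1},\dots,z_{i+1}}_{h},\underbrace{z_i,\dots,z_i}_{30-h})\,.$$
We call the 30 components \emph{registers}. The words $\g_j$ have length $r=60Dp=O(\w)$. The words $\g_j$ and $\g_{j+1}$ differ in exactly $D$ letters, all in one register. In general $\g_j$ and $\g_{j'}$ differ in $\min(|j-j'|,30)$ registers, and by at least $D$ letters in each of them. Here $|j-j'|$ is the distance in $\Z/30N\Z$.

The counter consists of $r$ blocks of $\lfloor\ell/L\rfloor$ sites outside the cargo, which makes $o(\ell)$ sites in all. It \emph{shows} the word of $\cA^r$ formed by the sums of its blocks. At a birth, each letter of this word independently changes to a uniformly chosen different letter, with a probability $\d$ of order $1/L$. In particular,
\begin{equation}\label{delta}
r\d=O(\w/m)\,,\qquad(n\d)^D\leq e^{-\La+O(\w)}\quad\text{for }n\leq D+O(\ln m)\,.
\end{equation}
Along $n$ births, $D$ given letters all change at least once with probability at most $(n\d)^D$.

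\textbf{The core.}
The core consists of $\ell_1$ further sites: all the remaining sites in (M), and $\lfloor\theta_1\ell\rfloor$ of them in (I). Any other sites are neutral. Cut the core into $D$ blocks whose sizes differ by at most one. For a core word $y$, let $\pi(y)\in\cA^D$ be the vector of block sums, and let $|\pi(y)|$ be its number of non--zero entries. We define sets $C_i$ of core words and sets $I_i$ of values of $k$.

$\bullet$ In (M), $C_i=\{y:\pi(y)=0,\ y_1=\dots=y_i=0\}$ for $0\leq i\leq i_*=\ell_1$.

$\bullet$ In (I), $C_i=\{y:\pi(y)=0\}$. For an intermediate population, let $\widehat k$ be a mode of the law $\mathrm{Bin}(\ell_2,1-1/\k)$, and let $I_i=[\widehat k-i,\widehat k-i+d[$ for $0\leq i\leq i_*=\widehat k-k_-$. For a small population and $i\in\Z/N\Z$, let $I_i$ be the union of the intervals $[k,k+d[$ such that $k_-\leq k\leq k_+$ and $k+i\in N\Z$.

\textbf{The landscape.}
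The \emph{positions} are all the $j\in\Z/30N\Z$ for a small population, and the integers $1\leq j\leq j_*=30i_*+10$ for an intermediate one. An individual is \emph{at position $j$} if its counter shows $\g_j$. It is \emph{on the track} if it is at some position. The position $j=30i+h$, with $1\leq h\leq30$, belongs to the \emph{cell} $i$, and is \emph{wide} if $h=30$. Its \emph{level} is
$$\l_j=\l e^{-3s(30-h)}\quad\text{if }h\leq29\,,\qquad\l_j=\l e^{-90s}\quad\text{if }h=30\,,$$
except that $\l_{j_*}=\l$. Let $V_j$ be the set of genotypes at position $j$ such that $k\in I_i$ and the core belongs to $C_i$. If $j$ is wide, we only require the core to be within Hamming distance $R$ of $C_i$. We set
$$A=\l_j\,\chi(k)\ \text{ on }V_j\,,\qquad A=1\ \text{ outside }V=\bigcup_jV_j\,.$$
Genotypes in $V$ are called \emph{viable}. Their fitness lies in $[e^{10s},\s]$. In (M), the set $V_{j_*}$ is a single genotype, and it is the only one of fitness $\s$. Since $M$ is translation invariant, we may take it to be $w^*$.

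For a set $B$ of positions, let $A_B$ be the landscape equal to $A$ on $\bigcup_{j\in B}V_j$ and to $1$ elsewhere, and let $W_B$ be the associated matrix. The processes driven by $A$ and by $A_B$ can be coupled so that they agree up to and including the first generation containing a viable individual at a position outside $B$.

\begin{lemma}\label{growth}
There is a constant $K$ such that the following hold.

\emph{(i)} For all $j$ and $n\geq0$, $W_{\{j\}}^n1_{V_j}\geq K^{-1}(\l_je^{-s})^n$ on $V_j$.

\emph{(ii)} If $j$ is the wide position of the cell $i$, then $W_{\{j\}}^{n_*}1\geq K^{-1}(\l e^{9s})^{n_*}$ on the genotypes of $V_j$ whose core is in $C_i$.

\emph{(iii)} Let $B$ be a set of positions in one cell, with largest level $\l'$. Put $R_B=R$ if $B$ contains a wide position, and $R_B=0$ otherwise. Then $W_B^n1\leq K^{1+R_B}(\l'e^s)^n$ for all $n\geq0$.
\end{lemma}
\begin{proof}
Let $x=k/\ell_2$ for the initial genotype. For (i), keep only the paths along which the word shown by the counter and the core do not change, and $k$ stays in its interval of length $d$. The first two conditions have probability $(e^{-a_1}+o(1))^n$. The third has probability at least $K_1^{-1}((1-o(1))e^{-bJ(x)-s/2})^n$, by lemma~\ref{walk}. Each step carries a fitness $\l_je^{a_1+bJ(x)+o(1)}$, and (i) follows.

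For (ii), we instead allow up to $R$ mutations in the core. This has probability at least $1/2$, by Markov's inequality. The growth rate is then at least $\l e^{-90s+a_1-s}\geq\l e^{9s}$.

For (iii), we bound $A_B$ by the landscape equal to $\l'\chi(k)$ when $k\in I_i$ and $|\pi(y)|\leq R_B$, and to $1$ otherwise. Call its matrix $\overline W$. Fix $n$, and let $(y_t,k_t)$ evolve by mutation alone. Decompose according to the first and last times $t<n$ at which $k_t\in I_i$. In between, $\chi(k_t)$ is asymptotically constant. Lemma~\ref{walk} gives, uniformly in the starting point,
\begin{equation}\label{cargo}
E\prod_{t<n}\big(\l'\chi(k_t)\big)^{1_{I_i}(k_t)}\,\leq\,1+K_1\s n^2(\l'e^{a_1})^n+o(1)\,.
\end{equation}
Choose $n$ such that $2+K_1\s n^2\leq e^{sn}$. Set $\Xi=4\s^n$ and $f(y)=\Xi^{(R_B+1-|\pi(y)|)^+}$. We claim that $\overline W^nf\leq(\l'e^s)^nf$.

Let $Y$ be the number of core mutations in $n$ steps. We have $f(y_n)\leq\Xi^Yf(y_0)$, and $\Xi^Y$ is bounded in $L^2$. Events of probability $o(1)$ therefore contribute $o(1)f(y_0)$. Since $R\to\infty$ and $R=o(D)$, we may thus assume that $Y\leq R$. When $|\pi(y_0)|\leq2R$, we may also assume that the mutations fall in distinct blocks whose sums are initially zero. There are now three cases.

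$\bullet$ If $|\pi(y_0)|>R_B$, this inequality persists, and the contribution is at most $1=f(y_0)$.

$\bullet$ If $|\pi(y_0)|\leq R_B$ and $Y\geq1$, then $f(y_n)\leq f(y_0)/\Xi$, and the contribution is at most $f(y_0)/4$.

$\bullet$ If $|\pi(y_0)|\leq R_B$ and $Y=0$, we multiply~\eqref{cargo} by $P(Y=0)=e^{-a_1n}+o(1)$. The contribution is at most $(1+K_1\s n^2\l'^n+o(1))f(y_0)$.

This proves the claim. We iterate it and use $1\leq f\leq\Xi^{1+R_B}$.
\end{proof}
Since $\l_je^{-s}\geq e^{9s}$, part (i) implies
\begin{equation}\label{super}
W^n1_V\geq K^{-1}e^{9sn}\quad\text{on }V\,.
\end{equation}
The same proof gives~\eqref{super} for a large population.

\section{Staying viable}\label{viable}
\begin{proposition}\label{alive}
There exists $c_0>0$ such that, for the stationary process,
$$P\big(\eta_t(V)\geq c_0\ \text{ for }0\leq t\leq e^{c_0m}\big)\,\geq\,1-e^{-c_0m}\,.$$
\end{proposition}
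\begin{proof}
Until a viable individual appears, the process coincides with the neutral one. So $V$ is reached by time $t_0$ with probability at least $\eta_0M^{t_0}(V)$. We look for $t_0=e^{o(m)}$ such that this is at least $e^{-o(m)}$.

If the population is not small, take $t_0=\ell^2$. Then $M^{t_0}(u,v)\geq\k^{-\ell}/2$ for all $u,v$. The uniform measure of $V$ is at least $\k^{-\ell}$ in the large case, and at least $\k^{-r-D}/(\ell+1)$ in the intermediate case. Both are $e^{-o(m)}$.

If the population is small, take $t_0=m^3$, and let $u$ have $k\in[k_--m^2,k_++m^2]$. After $t_0$ mutation steps, the word shown by the counter and the vector $\pi(y)$ are independent of $k$, and each pair of values has probability at least $\k^{-r-D}/2$. The mean of $k$ lies in $[k_-,k_+]$, at distance at least $cm^3$ from the endpoints, and its variance is $O(m^3)$. Every $k\in[k_-,k_+]$ belongs to some $I_i$. Hence $M^{t_0}(u,V)\geq\k^{-r-D}/4$.

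It remains to control this range of $k$. Let $f=e^{\xi(k-k_+)}$, with $\xi>0$ a small constant. Where $k\geq k_++d$, the fitness is $1$ and mutations give $k$ a negative drift bounded away from zero, so $Wf\leq(1-c)f$. Elsewhere $Wf\leq C$. Since the mean fitness is at least $1$, stationarity gives $\nu_A(f)\leq\nu_A(Wf)$, so $\nu_A(f)\leq C/c$. The same argument works below $k_-$. Thus, at any given time, the first individual is outside the range with probability $O(e^{-\xi m^2})$.

By~\eqref{super}, lemma~\ref{persist} applies to $U=V$ with $\Gamma=1$. Let $y_0$ be given by part (ii), and let $c\leq1$ be given by part (i) with $y=y_0$. An attempt lasting $e^{o(m)}$ generations reaches $\eta(V)\geq y_0$ with probability at least $e^{-o(m)}$. So this happens before $t_1=\lceil e^{cm/4}\rceil$, except with probability $e^{-m}$. By part (i), $\eta_t(V)\geq c$ throughout $[t_1,2t_1]$, except with a further probability $2t_1e^{-cm}$. We conclude by stationarity, with $c_0=c/4$.
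\end{proof}
\textbf{Notation.} We set $\zeta=\inf\{t\geq0:\eta_t(V)<c_0\}$ and $c_1=c_0(e^{10s}-1)$. Before $\zeta$, the mean fitness is at least $1+c_1$.

\section{Jumps and pure populations}\label{jumps}
In this section and the next one, the population is small or intermediate.

Consider the lineages from time $t$ to time $t+n\leq\zeta$ whose intermediate individuals are not viable. By~\eqref{fk}, the probability that one of them realizes a given event is at most $m\s(1+c_1)^{-n}$ times the largest probability of that event under mutation alone. In particular,
\begin{equation}\label{dead}
P\big(t+m\leq\zeta,\ \text{some lineage avoids $V$ during }[t,t+m[\,\big)\leq e^{-cm}\,.
\end{equation}
A \emph{jump} is a piece of lineage whose endpoints are at distinct positions $j,j'$, and whose intermediate individuals are off the track. Its \emph{size} is $\min(|j-j'|,10)$. Given the past at time $t$, the probability that a jump of size at least $h$ starts at $t$ and ends by time $\zeta$ is at most
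\begin{equation}\label{jump}
30Nm\s\sum_{n\geq1}(1+c_1)^{-n}(n\d)^{hD}\,\leq\,30Nm\s\,(CD\d)^{hD}\,\leq\,e^{-h\La+O(\w)}\,.
\end{equation}

A population is \emph{pure at $j$} if all its individuals are at position $j$.

\begin{lemma}\label{purify}
Let $B=\{j\}$ or $B=\{j-1,j\}$, and let $1\leq n=O(\ln m)$. Suppose that
\begin{equation}\label{ratio}
\big\|W^n_{B\setminus\{j\}}1\big\|_\infty\,\big/\,\eta_0W_B^n1\,=\,O(\w/m)\,.
\end{equation}
Then the process driven by $A_B$ is pure at $j$ at time $n$ with probability at least $e^{-O(\w)}$. If $B=\{j\}$ or $j$ is not wide, then~\eqref{ratio} holds for $n=\lceil C\ln m\rceil$, with $C$ a large constant, whenever $\eta_0(V_j)>0$.
\end{lemma}
\begin{proof}
We bound the weight, in $\eta_0W_B^n$, of the paths which do not end at position $j$. Those avoiding $V_j$ at all times before $n$ weigh at most the numerator in~\eqref{ratio}. Consider those whose last such visit to $V_j$ is at time $t=n-h$. After time $t$, either the counter changes and the path meets no viable genotype of $A_B$ before time $n$, or the counter shows $\g_{j-1}$ at some time. Their weight is therefore at most
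$$\eta_0W_B^t(V_j)\,\big(\s hr\d+\s^n(n\d)^D\big)\,.$$
By lemma~\ref{growth}(i), $\eta_0W_B^n1\geq\eta_0W_B^t(V_j)K^{-1}e^{9sh}$. Summing over $h$ and using~\eqref{delta}, we find that the deterministic dynamics puts a mass $1-O(\w/m)$ at position $j$. Lemma~\ref{follow} gives the first assertion.

If $j$ is not wide, then $\l_j\geq e^{3s}\l_{j-1}$. In both cases of the second assertion, lemma~\ref{growth} bounds the ratio in~\eqref{ratio} by $mK^{2+R}e^{-sn}$. As $R=O(\ln m)$, this is at most $1/m$ when $C$ is large.
\end{proof}

\begin{lemma}\label{return}
There exists $\tau=e^{O(\w)}$ such that, from any population, each of the following events has probability at least $1-e^{-m}$:

$\bullet$ Generation $\tau$ descends from a single individual of generation $0$.

$\bullet$ Either $\zeta\leq\tau/2$, or the population is pure at some time $t\leq\tau/2$.
\end{lemma}
\begin{proof}
The first statement follows from lemma~\ref{coal}, \eqref{scales} and repeated use of Markov's inequality.

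Let $n$ and $p=e^{-O(\w)}$ be the time and the probability given by lemma~\ref{purify} for a single position. Choose $t_1=e^{O(\w)}$ such that generation $t_1$ descends from a single individual of generation $m$, except with probability $p/4$. Put $t_2=t_1+n$. By~\eqref{dead} and~\eqref{jump}, except with a further probability $p/4$, either $\zeta\leq t_2$, or no jump occurs during $[0,t_2]$ and every lineage meets the track during $[0,m]$.

Suppose that $\zeta>t_2$ and that neither exception occurs. Then all the individuals on the track in generations $t_1,\dots,t_2$ are at the same position $j$. This position can be read from a viable individual at time $t_1$. On $[t_1,t_2]$ the process thus agrees with the one driven by $A_{\{j\}}$. Hence, with probability at least $p/2$, either $\zeta\leq t_2$ or generation $t_2$ is pure. We repeat this $\lceil2m/p\rceil$ times.
\end{proof}

A pure population is \emph{terminal} if it is at $j_*$ in the intermediate case, or if it contains an individual with $k<k_-+d$ in the small case.

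\begin{lemma}\label{forward}
For each position $j$ there is a time $1\leq n_j\leq D+O(\ln m)$ with the following property. If the initial population is pure at $j$, contains a viable individual and is not terminal, then generation $n_j$ is pure at $j+1$ with probability at least $e^{-\La-O(\w)}$.
\end{lemma}
\begin{proof}
We first work with the landscape $A_B$, where $B=\{j,j+1\}$. Let $i$ be the cell of $j$, and consider a viable individual. In $D$ mutation steps, its counter goes from $\g_j$ to $\g_{j+1}$ with probability at least
$$\big(D\d/(\k-1)\big)^D(1-\d)^{rD}\,\geq\,e^{-\La-O(\w)}\,.$$
If $j$ is not wide, we ask that the core and the cargo do not change, which has probability $e^{-O(D)}$. If $j$ is wide, we ask that they change only at the last step, the core entering $C_{i+1}$ and $k$ decreasing by one. In (I), this requires resetting at most $R$ block sums. In (M), it requires at most $R+2$ substitutions. Indeed, a word of $C_i$ is brought into $C_{i+1}$ by setting $y_{i+1}$ to zero and adding its old value to another non--zero letter of the same block. In both cases the probability is at least $e^{-O(D)}L^{-O(R)}=e^{-O(\w)}$. By lemma~\ref{follow}, with probability at least $e^{-\La-O(\w)}$, generation $D$ contains a genotype $u\in V_{j+1}$, whose core is in $C_i$ if $j+1$ is wide.

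If $j+1$ is not wide, lemma~\ref{purify} applies directly. If it is wide, we first multiply $u$. Put $p=(1-q)^\ell/\s$. If there are at least $h\leq m/2$ copies of $u$, the next generation contains at least $2h$ copies with probability at least
$$\binom m{2h}\Big(\frac{ph}m\Big)^{2h}\Big(1-\frac{ph}m\Big)^m\,\geq\,e^{-Ch}\,.$$
After $\lceil\log_2\ln L\rceil$ doublings, which have probability $L^{-O(1)}$, the frequency of $u$ is at least $1/Q$. By lemma~\ref{growth}(ii) and (iii), the ratio in~\eqref{ratio}, for the position $j+1$ and $n=n_*$, is at most
$$K^2Qe^{-11sn_*}\,\leq\,K^2/Q\,=\,O(\w/m)\,.$$
Lemma~\ref{purify} applies again. This proves the statement for $A_B$, with a time $n=n_j$ of the announced order.

To pass to $A$, we bound the probability, under $A_B$, that by time $n$ one individual is at $j+1$ and another is at a position $j'\notin B$. Along the first lineage, $D$ given letters of one register must change. Along the second, $D$ given letters of another register must change. Fix $j'$ and the two individuals. Each choice of a parent has conditional probability at most $\s/m$. So the joint law of the two lineages and of the mutations they carry is at most $\s^{2n}$ times its neutral counterpart. In the neutral model, the genealogy and the mutations in different registers are independent. The probability is therefore at most
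$$30N(mn)^2\s^{2n}(n\d)^{2D}\,\leq\,e^{-2\La+O(\w)}\,,$$
which is negligible.
\end{proof}

\section{The ratchet}\label{ratchet}
Let $T_0$ be the first time at which the population is pure. If it is pure at $j_l$ at time $T_l$, let $T_{l+1}$ be the first time $t\geq T_l+n_{j_l}$ at which it is pure. We enlarge $\tau$ if necessary, so that $n_j\leq\tau/2$ for all $j$. In the small case, we lift $(j_l)$ to $\Z$ by taking increments of least absolute value. Define
$$i(t)=\Big\lfloor\frac{j_l-10}{30}\Big\rfloor\quad\text{for }T_l\leq t<T_{l+1}\,,\qquad t^*=\lceil e^{3\La}\rceil\,.$$

\begin{proposition}\label{advance}
For the stationary process, the following hold with probability at least $1-e^{-7\La+O(\w)}$.

\emph{(i)} We have $\zeta>t^*+\tau$ and $T_0\leq\tau$. Whenever $T_l\leq t^*$, we have $T_{l+1}\leq T_l+\tau$, and all the individuals on the track during $[T_l,T_{l+1}]$ are within distance $9$ of $j_l$.

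\emph{(ii)} The function $i(t)$ is non--decreasing on $[T_0,t^*]$.

\emph{(iii)} Either the population is terminal at some time $T_l\leq t^*$, or $i(t^*)-i(T_0)\geq e^\La$.
\end{proposition}
\begin{proof}
Since $\La=o(m)$, the bound on $\zeta$ follows from proposition~\ref{alive}. The bounds on the times $T_l$ follow from lemma~\ref{return}.

Condition on the past at a time $T_l<\zeta$. For $h\leq10$, a lineage which reaches a position at distance at least $h$ from $j_l$ contains at most $h$ successive jumps whose sizes add up to at least $h$. Sum over their sizes and starting times, and apply~\eqref{jump} at each starting time. The probability that such a lineage exists by time $(T_l+\tau)\wedge\zeta$ is at most
\begin{equation}\label{spread}
C\tau^he^{-h\La+O(\w)}\,=\,e^{-h\La+O(\w)}\,.
\end{equation}
Taking $h=10$ and summing over at most $t^*+1$ values of $l$ proves (i).

Given (i), the function $i(t)$ can decrease only from a position $j=j_l$ with $10\leq j\bmod30\leq18$. For such $j$, the set $B$ of positions within distance $9$ of $j$ lies in one cell and contains no wide position. Let $U$ be the union of the $V_{j'}$ with $j'\in B$ and $j'\geq j$. By lemma~\ref{growth}, the hypotheses of lemma~\ref{persist} hold for $A_B$ and $U$, with a fixed $n$ such that $e^{sn}\geq4K^2$ and with $\Gamma=K(\l_je^{-2s})^n$. Moreover $\eta_{T_l}(U)\geq c_0$. So the process driven by $A_B$ keeps individuals in $U$ for $\tau$ generations, except with probability $\tau e^{-cm}$. On the event (i), it agrees with the true process until $T_{l+1}$, and then $j_{l+1}\geq j_l$. This proves (ii).

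Call the step $l$ a \emph{success} if $j_{l+1}=j_l+1$, or $T_{l+1}\geq\zeta$, or the population at time $T_l$ is terminal. Otherwise, call it a \emph{failure} if $j_{l+1}\neq j_l$, and \emph{idle} if $j_{l+1}=j_l$. By lemma~\ref{forward}, the conditional probability of a success is always at least $p_-=e^{-\La-O(\w)}$. By lemma~\ref{return} and~\eqref{spread} with $h=1$, that of a failure is at most $p_+=e^{-\La+O(\w)}$, where we may take $p_+\geq e^{-\La}$.

Let $n=\lfloor1/(2p_+)\rfloor$. Given the past, let $\beta$ be the probability that a success occurs within the next $n$ steps, before any failure. These steps are all idle with probability at least $1/2-\beta$. Hence $\beta\geq np_-(1/2-\beta)$, which gives $\beta\geq e^{-O(\w)}$. So a run of 30 successes, uninterrupted by a failure, occurs within $30n$ steps with conditional probability at least $e^{-O(\w)}$. Each group of $\lfloor e^{3\La/2}\rfloor$ steps therefore contains such a run, except with probability $e^{-m}$. On the event (i), at least $e^\La$ disjoint groups are completed by time $t^*$. If no terminal population is met, each run increases $i$ by one. Together with (ii), this proves (iii).
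\end{proof}

\section{The case $m/\ln\ell\to\infty$}\label{long}
Let $V_*=V_{j_*}$ for an intermediate population, and $V_*=V$ for a large one. We claim that
\begin{equation}\label{end}
\mu_A\big(\eta(V_*)\geq c_0,\ \eta(V\setminus V_*)=0\big)\longrightarrow1\,.
\end{equation}
In the large case, this is proposition~\ref{alive}. In the intermediate case, $-1\leq i(t)\leq i_*\leq\ell$, while $e^\La/\ell\to\infty$. On the event of proposition~\ref{advance}, the population therefore reaches $j_*$. By (ii), it is at $j_*$ at all the later times $T_l\leq t^*$. One of these times lies in $[t^*-\tau,t^*]$. By~\eqref{jump}, with probability tending to $1$, no jump occurs in this interval. Then every individual on the track at time $t^*$ is at $j_*$, and~\eqref{end} follows by stationarity.

Consider the landscape (M). On the event in~\eqref{end}, we have $F(\eta)(w^*)=G(\eta(w^*))+o(1)$, with $G$ as in section~\ref{upper}. Since $m\to\infty$, every weak limit of the equilibrium law of $\eta(w^*)$ is invariant under $G$ and carried by $[c_0,1]$. The iterates of $G$ converge to $\rho^*$ on this interval, so the limit is the Dirac mass at $\rho^*$. This completes the proof of theorem~\ref{master}.

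Consider the landscape (I), and let $f=\min(1,(k-k_--d)^+/\sqrt\ell)$. This function vanishes on $V_*$, and $Mf\leq f+o(1)$. On the event in~\eqref{end}, we thus have $F(\eta)(f)\leq\eta(f)/(1+c_1)+o(1)$. By stationarity,
$$\nu_A(f)\leq\nu_A(f)/(1+c_1)+o(1)\,.$$
Hence $\nu_A(f)\to0$, which proves~\eqref{goal}.

\section{The case $m=O(\ln\ell)$}\label{short}
Here the counter is far too short to record the value of $k$, and it goes round its cycle many times. We show that it drags the cargo along. Run the stationary process on $[-\tau,t^*]$, and let $\overline k_t$ be the largest value of $k$ in generation $t$. Let $\mathcal G$ be the event on which:

$\bullet$ The conclusions of proposition~\ref{advance} hold.

$\bullet$ Generation $0$ descends from a single individual of generation $-\tau$.

$\bullet$ No lineage avoids $V$ for $m$ consecutive generations within $[0,t^*]$.

$\bullet$ No birth involves more than $m$ mutations.

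\noindent
By lemma~\ref{return}, \eqref{dead} and a Chernoff bound, $P(\mathcal G^c)\leq e^{-7\La+O(\w)}$. Fix $\e>0$. We claim that
\begin{equation}\label{drop}
\text{on }\mathcal G\,,\qquad\overline k_{-\tau}>(x_-+\e)\ell_2\ \Longrightarrow\ \overline k_{t^*}\leq\overline k_{-\tau}-1\,.
\end{equation}

Suppose first that a terminal population is met. Because of the common ancestor, all the values of $k$ during $[0,t^*]$ lie within $2m(t^*+\tau)$ of each other. This quantity is $e^{o(m)}=o(\ell)$. Thus $\overline k_{t^*}\leq k_-+o(\ell)$, and~\eqref{drop} holds.

Otherwise, follow the values $k_t$ along any lineage on $[T_0,t^*]$. When the lineage is viable, its cell is $i(t)$ or $i(t)+1$ modulo $N$, by proposition~\ref{advance}(i). At these times $k_t+i(t)$ is within $d$ of $N\Z$. This quantity changes by at most $m+1$ per generation, so it always stays within $d+m(m+1)$ of $N\Z$. Since $N\geq m^3$, it remains close to one and the same multiple of $N$. Consequently
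$$k_{t^*}\,\leq\,k_{T_0}+N-e^\La\,\leq\,\overline k_{-\tau}+2\tau m+N-e^\La\,.$$
As $2\tau m+N=e^{O(\w)}$, this proves~\eqref{drop}.

Let $\varphi(x)=((x-x_--\e)^+)^2$ and $X=\overline k_{-\tau}/\ell_2$. Let $Y$ be the total number of mutations during $]-\tau,t^*]$. Then $\overline k_{t^*}\leq\overline k_{-\tau}+Y$, and $E(Y^2)\leq e^{6\La+O(\w)}$. Put $\Delta=-1$ if $\overline k_{t^*}<\overline k_{-\tau}$, and $\Delta=Y$ otherwise. The function $\varphi$ is non--decreasing, so stationarity and Taylor's formula give
$$0\,\leq\,\ell_2\,E\big(\varphi(X+\Delta/\ell_2)-\varphi(X)\big)\,\leq\,E\big(\varphi'(X)\Delta\big)+E(\Delta^2)/\ell_2\,.$$
By~\eqref{drop} and the Cauchy--Schwarz inequality,
$$E\varphi'(X)\,\leq\,2E\big((1+Y)1_{\mathcal G^c}\big)+\frac{E((1+Y)^2)}{\ell_2}\,\leq\,e^{-\La/2+O(\w)}+\frac{e^{o(m)}}{\ell_2}\,\longrightarrow\,0\,.$$
Hence $P(X>x_-+2\e)\to0$. This proves~\eqref{goal}, and completes the proof of theorem~\ref{info}.

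\appendix
\section{Properties of the function $\cC$}\label{appC}
For $0<x\leq1-1/\k$, define $y\geq0$ by $e^{2y}=(\k-1)(1-x)/x$. Then
$$H'(x)=-2y\,,\qquad J'(x)=-\frac{e^y-1}{\k-1}-(1-e^{-y})\,,$$
so that
$$\frac{dJ}{dH}\,=\,\frac12\int_0^1\Big(\frac{e^{ty}}{\k-1}+e^{-ty}\Big)\,dt\,.$$
This slope is a strictly convex function of $y$, and it tends to infinity with $y$. For $\k=2$ it increases from $1$, so $J$ is a convex function of $H$. For $\k\geq3$, $J$ is first a concave and then a convex function of $H$. At $x=1/\k$, a direct computation gives $dJ/dH=J/H=1/c_\k$, so the tangent at this point passes through the origin.

It follows that $\cC$ is the least concave non--decreasing majorant of the curve $(J(x),H(x))$, $0\leq x\leq1-1/\k$. Its linear part joins the origin to a point of the curve. Hence, for $t>0$,
$$\cC(t)\,=\,\sup\big\{\,\theta H(x):0<\theta<1,\ 0<x<1-1/\k,\ \theta J(x)<t\,\big\}\,.$$

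\section{Bounds on the cargo walk}
Let $(k_n)_{n\geq0}$ be the number of non--zero letters of a cargo which evolves by mutation alone.

\begin{lemma}\label{walk}
There is a constant $K_1$ with the following property. Let $I\subset[x_-\ell_2,x_+\ell_2]$ be an interval of $d$ integers, let $k_0\in I$ and let $x=k_0/\ell_2$. Then, with an error term independent of $n$,
$$P(k_1,\dots,k_n\in I)\,\geq\,K_1^{-1}\big((1-o(1))\,e^{-bJ(x)-s/2}\big)^n\,.$$
For each fixed $n$, and each set $I_i$ containing $I$ as one of its intervals,
$$P(k_n\in I_i)\,\leq\,K_1e^{-bJ(x)n}+o(1)\,.$$
Both estimates are uniform in $I$ and $k_0$.
\end{lemma}
\begin{proof}
Near $k_0$, the increments converge in law, uniformly in $x$, to the difference of two independent Poisson variables of means $b(1-x)$ and $bx/(\k-1)$. This law gives the integer $h$ the probability
$$e^{-bJ(x)}\,\beta^h\,p_x(h)\,,\qquad\beta=\sqrt{(\k-1)(1-x)/x}\,.$$
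Here $p_x$ is the law of the difference of two independent Poisson variables with the same mean $b\sqrt{x(1-x)/(\k-1)}\leq b/2$. Along a path from $I$ to $I$, the product of the factors $\beta^h$ is bounded above and below by positive constants. The other intervals of $I_i$ are at a distance tending to infinity. This gives the second estimate.

The matrix $(p_x(k'-k))_{k,k'\in I}$ is symmetric. Testing it on a constant vector shows that its largest eigenvalue is at least $1-b/d\geq e^{-s/2}$. Its entries are bounded below uniformly in $x$, so the entries of its Perron vector are comparable. The row sums of its $n$--th power are therefore at least $ce^{-sn/2}$. Finally, each transition probability within $I$ is $1+o(1)$ times its limit. This gives the first estimate.
\end{proof}

\end{document}
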